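\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fq}{\FF_q}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CI}{\mathbb C_\infty}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
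\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theoremA}{Theorem \ref{thm:open}}
\newtheorem*{theoremB}{Theorem \ref{thm:density}}
\newtheorem*{theoremC}{Theorem \ref{thm:prol}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Open and thin Galois images]{Open and thin $\pp$-adic Galois images of Anderson $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pink proved that the Galois image of a Drinfeld module is open in its motivic Galois group, whereas Maurischat found that the prolongations of the Carlitz module have thin $t$-adic image. We show that for every mixed abelian $t$-module, semisimple or not, the image becomes open in the motivic Galois group at all primes once the coefficients are restricted to a suitable ring $\Fq[t^{p^n}]$. For arbitrary abelian $t$-modules, the corresponding statement for the geometric Galois group holds outside a sparse set of primes, and our bound for this set is sharp. Outside this set, the density of the image is rational and independent of the prime. At every prime, the image is either open or thin, and the $k$-th prolongation has density at most $1/(k+1)$.
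\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Bogomolov \cite{Bog}, the $\ell$-adic Galois image of an abelian variety over a number field is open in the $\mathbb Q_\ell$-points of its Zariski closure. The Mumford--Tate conjecture, which predicts this closure, therefore also predicts the image up to finite index.

For Anderson $t$-modules these are two separate problems. Building on work of Taguchi and Tamagawa, Stalder \cite{Sta} identified the Zariski closure with the Tannakian group of the $t$-motive. Openness was proved by Pink for Drinfeld modules \cite{Pin97} and for their Kummer extensions \cite{Pin16}; see \cite{DF} for products of two Drinfeld modules. In general it fails. Maurischat \cite{Mau19} attached a density $\delta\le 1$ to the representation, called the image \emph{thin} if $\delta<1$, and showed that the $k$-th prolongation $\rho_kC$ of the Carlitz module has $t$-adic density $1/(k+1)$. Frantzen \cite{Fra} found non-open images in rank one. Maurischat expected thinness to persist for other primes and for prolongations of other uniformizable $t$-modules. The closest later work is by Maurischat and Namoijam \cite{MN}, who determine the motivic Galois groups of all $\rho_kE$ under the assumption that $E$ has open image.

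In this article we prove an open image theorem which takes these examples into account. Let $E_{[n]}$ be the $t$-module $E$ regarded as a module over $\Fq[t^{p^n}]$. It has the same Galois image as $E$, but its motivic Galois group also records relations among hyperderivatives. For large $n$, this group determines the image up to finite index. In the following statements, $E$ is an abelian $t$-module over a finite extension $K$ of $\Fq(\theta)$, and $F=\Fq(t)$. The remaining notation is explained in Sections \ref{sec:notation} and \ref{sec:density}.

\begin{theoremA}
There are an integer $n\ge0$ and a set $\Sigma$ of primes, containing $O(q^{d/2}/d)$ primes of degree $d$, with the following properties.
\begin{enumerate}
\item For $\pp\notin\Sigma$, the $\pp$-adic image of the geometric Galois group is open in the $F_\pp^{p^n}$-points of its Zariski closure over $F_\pp^{p^n}$.
\item If $E$ is uniformizable or mixed, then for $\pp\notin\Sigma$ the image of $\varrho_{E,\pp}$ is open in $\Gamma_{E_{[n]},\pp}(F_\pp^{p^n})$.
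\item If $E$ is mixed, one can take $\Sigma=\emptyset$.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
For $\pp\notin\Sigma$, the density $\delta(\varrho_{E,\pp})$ is a limit, is rational, and does not depend on $\pp$. For every prime $\pp$, the image of $\varrho_{E,\pp}$ is either open in $\Gamma_{E,\pp}(F_\pp)$ or thin.
\end{theoremB}

\begin{theoremC}
For every prime $\pp$ and every $k\ge0$,
\[ \delta(\varrho_{\rho_kE,\pp})\le\frac1{k+1}. \]
Equality holds if the image of $\varrho_{E,\pp}$ is open in $\Gamma_{E_{[n]},\pp}(F_\pp^{p^n})$ for some $n$ with $p^n\mid k+1$.
\end{theoremC}

The last theorem confirms both expectations of \cite{Mau19}. The density computed there is the case $E=C$, $\pp=(t)$, $n=0$.

\begin{rem}
The restrictions in Theorem \ref{thm:open} are necessary. The tensor power $C^{\otimes p^e}$ requires $n\ge e$. For odd $q$, Theorem \ref{thm:example} gives a uniformizable $t$-module whose image is open at a set of primes of density one, but thin at $\gg q^{d/2}/d$ primes of each large even degree $d$. Part (2) fails for general $E$ (Remark \ref{rem:const}). We do not determine the value of the density at the primes in $\Sigma$.
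\end{rem}

\begin{rem}
As in \cite{Pin97}, we control the reductive quotient by Pink's theorem on compact subgroups \cite{Pin98} and by class field theory. The main work concerns the unipotent radical, which causes the thinness in \cite{Mau19}. It is carried out in Sections \ref{sec:param} and \ref{sec:criterion}, which do not involve $t$-modules.
\end{rem}

\section{Notation}\label{sec:notation}

\subsection{Rings and operators}
Let $\Fq$ have characteristic $p$, and put $A=\Fq[t]$, $F=\Fq(t)$. A \emph{prime} is a maximal ideal $\pp$ of $A$, with completions $A_\pp\subset F_\pp$. The field $K$ is a finite, possibly inseparable, extension of $\Fq(\theta)$. The $q$-Frobenius $\tau$ of $K^\sep$ is extended $A$-linearly to $K^\sep[t]$ and to its $\pp$-adic completion $K^\sep\hot A_\pp$.

The hyperderivatives $\partial_t^{(i)}$, given by $\partial_t^{(i)}t^m=\binom mi t^{m-i}$, map $\pp^N$ into $\pp^{N-i}$. Hence they extend to these completions, where they commute with $\tau$ and with the Galois action. They satisfy $\partial_t^{(i)}\partial_t^{(j)}=\binom{i+j}{i}\partial_t^{(i+j)}$. For a square matrix $x$, let $\rho_{[k]}(x)$ be the upper triangular block matrix $(\partial_t^{(j-i)}x)_{0\le i\le j\le k}$. The map $\rho_{[k]}$ is a ring homomorphism.

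\subsection{Local fields and levels}\label{ss:levels}
Let $L$ be a local field of characteristic $p$, with valuation ring $\cO$, uniformizer $\pi$ and valuation $\val$, extended to $\bar L$. Put $L_n=L^{p^n}$ and let $\cR_n$ denote Weil restriction from $L$ to $L_n$. For an affine $L$-scheme $Z$ of finite type we identify $Z(L)=(\cR_nZ)(L_n)$. The \textbf{closure at level $n$} of a subset of $Z(L)$ is its Zariski closure in $\cR_nZ$.

We use the following standard facts (see \cite[\S A.5]{CGP} for Weil restriction). Smooth morphisms are open on $L$-points. Non-empty open sets of rational points of a smooth connected variety are Zariski dense. If $Z$ is smooth and geometrically connected, so is $\cR_nZ$, and $\dim\cR_nZ=p^n\dim Z$.

The closures $G_n$ at level $n$ of a subgroup $\Delta\subset\GL_r(L)$ are smooth groups, and $(G_n)_L\to G_0$ is surjective with unipotent kernel. So all $G_n$ have the same rank, and if $G_0$ is connected, then $\pi_0(G_n)$ is a $p$-group. If $\Delta$ is open in $G_n(L_n)$, we call it \textbf{open at level $n$}. Then for $m\ge n$ the group $G_m$ is an open subgroup of $\Res_{L_n/L_m}G_n$, and $\Delta$ is open at level $m$.

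\subsection{$t$-modules and $t$-motives}
We refer to \cite{And,HJ} for the basic theory. The $t$-motive $M$ of an abelian $t$-module $E\neq0$ over $K$ has a $K[t]$-basis $\mathbf m$ of some length $r$. We write $\tau\mathbf m=\Theta\mathbf m$; then $\det\Theta\in K^\times(t-\theta)^{\dim E}$. The module $E$ is \textbf{uniformizable} for an embedding $K\subset\CI$ if and only if $\tau(\Psi)=\Theta\Psi$ has a solution in $\GL_r(\CI\langle t\rangle)$.

A $t$-motive is \textbf{pure} if for some $l>0$ and $m$ the matrix of $t^{-m}\tau^l$ in some basis over $\bar K(\!(1/t)\!)$ is invertible over $\bar K[\![1/t]\!]$. We call $E$ \textbf{mixed} if $M_{\bar K}$ is a successive extension of pure $t$-motives. No condition on the order of the weights is needed.

The \textbf{prolongation} $\rho_kE$ is the abelian $t$-module belonging to the matrix $\rho_{[k]}(\Theta)$, see \cite{Mau18}.

\subsection{The Tate module}\label{ss:tate}
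For each prime $\pp$ there is $\Psi\in\GL_r(K^\sep\hot A_\pp)$ with $\tau(\Psi)=\Theta\Psi$. The representation on the Tate module of $E$ is given by
\[ \gamma(\Psi)=\Psi\cdot\varrho_{E,\pp}(\gamma),\qquad \gamma\in\Gal(K^\sep/K). \]
The \textbf{geometric} Galois group is $\Gal(K^\sep/K\bar\FF_q)$.

Up to isogeny, $M$ generates an $F$-linear Tannakian category $\langle M\rangle$, on which the rational Tate module is a fibre functor. Its automorphism group $\Gamma_{E,\pp}\subset\GL_{r,F_\pp}$ is the \textbf{motivic Galois group}. For uniformizable $E$ it is the base change of the group defined by the Betti realization \cite[\S2.3]{HJ}. Working over $\bar K$, as in \cite{Mau19}, replaces it by its identity component.

\begin{thm}[{Stalder \cite[Thm.~1.2]{Sta}}]\label{thm:stalder}
For every $E$, semisimple or not, and every $\pp$, the image of $\varrho_{E,\pp}$ is Zariski dense in $\Gamma_{E,\pp}$.
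\end{thm}

Restricting the action to $\Fq[t^{p^n}]$ gives an abelian $t^{p^n}$-module $E_{[n]}$ with the same Tate modules. So its motivic Galois group $\Gamma_{E_{[n]},\pp}$ at the prime below $\pp$ is the closure at level $n$ of the image of $\varrho_{E,\pp}$. Any two fibre functors become isomorphic over a common algebraically closed field. Hence the dimension and the number of components of $\Gamma_{E_{[n]},\pp}$ do not depend on $\pp$.

A finite place $v$ of $K$ lies over a prime $\qq_v$ via $t\mapsto\theta$. All but finitely many $v$, which we call \textbf{good}, have the following two properties.
\begin{enumerate}
\item[(F1)] For $\pp\ne\qq_v$ the representation is unramified at $v$. The characteristic polynomial of $\gamma_v:=\varrho_{E,\pp}(\mathrm{Frob}_v)$ has coefficients in $A$ and is independent of $\pp$. Its roots are units at all places of $\bar F$ not above $\qq_v$ or $\infty$.
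\item[(F2)] If $E$ is mixed, with filtration defined over $K$, then on each graded piece all eigenvalues of $\gamma_v$ have one and the same absolute value at all places above $\infty$.
\end{enumerate}
Indeed, $\gamma_v$ is conjugate to the reduction of the matrix of $\tau^{\deg v}$. The basis in the definition of purity can be chosen over $\bar K(t)$, and then has good reduction at almost all $v$.

\section{Density of Galois representations}\label{sec:density}

For a closed subgroup $\Delta\subset\GL_r(\cO)$, let $D(N)$ be the order of its image modulo $\pi^N$, and put
\[ h(\Delta)=\limsup_{N\to\infty}\frac{\log D(N)}{N\log\#(\cO/\pi)}. \]
If $\Delta$ is the image of $\varrho_{E,\pp}$, the \textbf{density} of \cite[Def.~3.1]{Mau19} is
\[ \delta(\varrho_{E,\pp})=h(\Delta)/\dim\Gamma_{E,\pp}, \]
and the image is \textbf{thin} if $\delta<1$.

\begin{lem}\label{lem:count}
Let $G_n$ be the closure of $\Delta$ at level $n$. Then $h(\Delta)\le p^{-n}\dim G_n$. If $\Delta$ is open at level $n$, equality holds and the upper limit is a limit.
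\end{lem}

\begin{proof}
A compact open subgroup of $G_n(L_n)$ is a compact $L_n$-analytic submanifold of $L^{r^2}$ of dimension $\dim G_n$, and $\pi^{p^n}$ is a uniformizer of $L_n$. Up to bounded factors, it therefore meets $\#(\cO/\pi)^{N\dim G_n}$ classes modulo $\pi^{p^nN}$.
\end{proof}

Passing to an open subgroup changes $\log D(N)$ by $O(1)$. Passing to the geometric Galois group changes it by $O(\log N)$, because the quotient is procyclic and $\GL_r(\cO/\pi^N)$ has exponent $O(N)$.

\section{Parametrized subgroups}\label{sec:param}

In this section all schemes are affine and of finite type over the local field $L$.

\begin{defn}
A subset of $Z(L)$ is \textbf{parametrized} if it equals $f(\Omega)$ for a morphism $f\colon Y\to Z$ and an open subset $\Omega\subset Y(L)$.
\end{defn}

Parametrized sets are $\sigma$-compact. They are stable under finite unions, products, images and preimages under morphisms, and passage to relatively open subsets. Write
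\[ x=\sum_{0\le i<p^n}\lambda_{n,i}(x)^{p^n}\pi^i\qquad(x\in L),\]
and let $\lambda_n\colon L^m\to L^{mp^n}$ be the resulting homeomorphism. Under $L\cong L_n$ it is the identification $\mathbb A^m(L)=(\cR_n\mathbb A^m)(L_n)$. Its inverse is polynomial. Together with Weil restriction, this shows that \emph{a set is parametrized over $L$ if and only if it is parametrized over $L_n$}.

The Zariski closure of a set of rational points is generically smooth. By Noetherian induction, every parametrized set is thus a finite union of sets $f(\Omega)$ with $Y$ smooth and connected.

The next lemma is an instance of the $\lambda$-closure method from the model theory of fields; compare Anscombe \cite{Ans}.

\begin{lem}\label{lem:interior}
Let $Y$ be smooth and connected, $\Omega\subset Y(L)$ open and non-empty, and $f\colon Y\to\mathbb A^m$ a morphism. For all large $n$, the set $\lambda_nf(\Omega)$ has non-empty interior in the $L$-points of its Zariski closure $Z_n$, and $Z_n$ is irreducible.
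\end{lem}

\begin{proof}
Let $y$ be a tuple of coordinates on $Y$. Since $\Omega$ is dense in each of the integral schemes $\cR_nY$, the components of all $\lambda_n(y)$ generate a domain of functions on $\Omega$. Let $\mathcal L$ be its field of fractions. The components of $\lambda_n f$ generate the function field $\mathcal K_n\subset\mathcal L$ of $Z_n$. The union $\mathcal K$ of the increasing fields $\mathcal K_n$ satisfies $\mathcal K=\mathcal K^p(\pi)$. Evaluation at a point shows $\pi\notin\mathcal L^p$. By MacLane's criterion, $\mathcal L/\mathcal K$ is separable.

Choose a separating transcendence basis of $\mathcal K(y)/\mathcal K$ among the components of $y$. The separable equations for the other components have coefficients in $\mathcal K_n$ for large $n$, and then $\mathcal K_n(y)/\mathcal K_n$ is separable.

Let $W$ be the Zariski closure of $\{(y,\lambda_nf(y)):y\in\Omega\}$. We have shown that $W\to Z_n$ is generically smooth. So it is smooth, hence open on $L$-points, near some $(y_0,\lambda_nf(y_0))$ with $y_0\in\Omega$. Every $(y,z)\in W(L)$ satisfies the polynomial identity $f(y)=\lambda_n^{-1}(z)$, and $y\in\Omega$ if $y$ is close to $y_0$. This proves the claim.
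\end{proof}

\begin{prop}\label{prop:equiv}
A subgroup of the $L$-points of a linear algebraic group is parametrized if and only if it is open at some level. In particular, parametrized subgroups are closed.
\end{prop}

\begin{proof}
A subgroup which is open at level $n$ is parametrized over $L_n$. Conversely, write the subgroup as a finite union of sets as in Lemma \ref{lem:interior}, and take $n$ large. The closure at level $n$ of one of these sets is the identity component of the closure of the subgroup. So the subgroup has non-empty interior at level $n$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $\Delta\subset G(L)$ be a compact subgroup and $N\subset G$ a normal algebraic subgroup. If $\Delta\cap N(L)$ is open in $N(L)$ and the image of $\Delta$ in $(G/N)(L)$ is parametrized, then $\Delta$ is parametrized.
\end{lem}

\begin{proof}
The preimage $\Delta N(L)$ of that image is parametrized, so it suffices to see that $\Delta$ is open in it. Let $\gamma_iu_i\to1$ with $\gamma_i\in\Delta$ and $u_i\in N(L)$. Along a subsequence the $\gamma_i$ converge. Then the $u_i$ converge to a point of $\Delta\cap N(L)$, and so they eventually lie in $\Delta$.
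\end{proof}

\begin{lem}\label{lem:additive}
The subgroup of $L^m$ generated by a parametrized set $f(\Omega)$ is parametrized.
\end{lem}

\begin{proof}
Finite sums of parametrized subgroups are parametrized. By Noetherian induction we may assume that $Y$ is smooth and connected and that $\Omega\ne\emptyset$, and we may shrink $Y$. Put $\mathcal L=L(Y)$. For $W\subset\mathcal L$ let $LW^p$ be the $L$-span of the $p$-th powers of its elements. We first find a finite-dimensional $L$-space $W\subset\mathcal L$, containing the components of $f$, with
\begin{equation}\label{eq:W}
W\cap L\mathcal L^p\subset LW^p .
\end{equation}
The degree argument for this is familiar from proofs of Christol's theorem.

Let $y=(y_1,\dots,y_d)$ be a separating transcendence basis and $(e_i)$ a basis of $\mathcal L/L(y)$. Then $(e_i^p)$ is also a basis. Dividing all $e_i$ by a suitable polynomial, we achieve that $e_i=\sum_j a_{ij}e_j^p$ with $a_{ij}\in L[y]$, and that the components of $f$ lie in $\sum L[y]e_i$. Take $W=\sum_i L[y]_{\le b}\,e_i$ with $b$ large, in particular $b\ge\deg a_{ij}$. Since $2b/p\le b$, we have $W\subset\bigoplus_\nu y^\nu LW^p$, where $\nu\in\{0,\dots,p-1\}^d$. The $y^\nu$ form a basis of $\mathcal L$ over $L\mathcal L^p$, and \eqref{eq:W} follows.

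After shrinking $Y$, a basis $g_1,\dots,g_s$ of $W$ defines $g\colon Y\to\GG_a^s$, and $f$ is a linear function of $g$. Let $\Xi$ be the group generated by the differences of elements of $g(\Omega)$, and let $Q$ be its Zariski closure. We claim that the images of $dg$ at the points of $\Omega$ span $\Lie Q$. If a linear form $\ell$ vanishes on them, then $d(\ell\circ g)=0$. By \eqref{eq:W}, $\ell\circ g=\sum c_ig_i^p$ with $c_i\in L$. The additive polynomial $\ell(x)-\sum c_ix_i^p$ then vanishes on $Q$, so $\ell$ vanishes on $\Lie Q$.

Hence some map $(x_i,x_i')_i\mapsto\sum_i (g(x_i)-g(x_i'))$ from $Y^{2l}$ to $Q$ is smooth at a point of $\Omega^{2l}$, and $\Xi$ is open in $Q(L)$. The group generated by $g(\Omega)$ is a union of at most $p$ cosets of $\Xi$. So it is parametrized, and so is its linear image.
\end{proof}

\begin{prop}\label{prop:gen}
Let $P$ be a linear algebraic group with normal subgroups $U_1\supset\dots\supset U_l=1$ such that all $U_i/U_{i+1}$ are vector groups, and let $\pr_i\colon P\to P/U_i$ be the projections. Let $X$ be a parametrized subset of a compact subgroup of $P(L)$. If $\pr_1\langle X\rangle$ is parametrized, so is the abstract group $\langle X\rangle$.
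\end{prop}

\begin{proof}
We may assume $1\in X=X^{-1}$. Suppose that $\pr_i\langle X\rangle$ is parametrized. It is then closed, hence compact. By Baire's theorem, some $\pr_i(X^j)$ has non-empty interior in it. After enlarging $j$ we get $\pr_i\langle X\rangle=\pr_i(X^j)$.

Put $N=(U_i/U_{i+1})(L)$. By Schreier's lemma, $\Xi=N\cap\pr_{i+1}\langle X\rangle$ is generated by the parametrized set $N\cap\pr_{i+1}(X^{2j+1})$. By Lemma \ref{lem:additive}, $\Xi$ is parametrized. Hence so is $\pr_{i+1}\langle X\rangle=\pr_{i+1}(X^j)\,\Xi$.
\end{proof}

\section{A criterion for openness}\label{sec:criterion}

\subsection{Large subgroups of tori}\label{ss:large}
Let $T$ be a torus over $L$. We call a subgroup of $T(L)$ \textbf{large} if it contains the group $O^{p^m}$ of $p^m$-th powers of an open subgroup $O$, for some $m$. Large subgroups are Zariski dense. Power maps of order prime to $p$ are open, and a surjection of tori has a section up to a power map. So largeness is preserved by taking $N$-th powers, open subgroups, and images under surjections of tori.

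If $L'\subset L^{1/p^m}$ is an extension of $L$, then $T(L')^{p^m}\subset T(L)$. So a subgroup of $T(L)$ is large in $T(L)$ if and only if it is large in $T(L')$.

If $L$ has inseparable degree $p^a$ over a local subfield $L^\flat$, the maximal torus $T^\flat$ of $\Res_{L/L^\flat}T$ satisfies $T^\flat(L^\flat)=T(L)^{p^a}$. This is seen on separably closed points, where the $p^a$-th power map is a Galois equivariant bijection. Hence a given large subgroup contains a neighbourhood of $1$ in $T^\flat(L^\flat)$ once $a$ is large.

\subsection{Models}\label{ss:models}
Let $\Delta\subset\GL_r(L)$ be a compact subgroup with closures $G_n$, and assume that $G=G_0$ is connected. Choose $L'=L^{1/p^m}$ over which the geometric unipotent radical of $G$ is defined. Let $\bar G$ be the reductive quotient over $L'$, let $\bar G^\ab$ be its maximal quotient torus, and let $\bar\Delta\subset\bar G(L')$ be the image of $\Delta$. The adjoint group of $\bar G$ is $\Res_{B/L'}\cG$, where $B$ is an \'etale $L'$-algebra and $\cG$ has absolutely simple adjoint fibres. For an adjoint group $H$ with universal covering $\kappa\colon\tilde H\to H$, let $[\ ,\ ]^\sim\colon H\times H\to\tilde H$ be the lifted commutator.

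\begin{thm}[{Pink \cite[Main Thm.~0.2]{Pin98}}]\label{thm:pink}
There are a closed semisimple subring $B_0\subset B$ over which $B$ is finite, a group $H$ over $B_0$ with absolutely simple adjoint fibres, and an isogeny $\varphi\colon H_B\to\cG$ with nowhere vanishing derivative, with the following properties. The image of $\Delta$ in $\cG(B)$ is $\varphi(\Delta^H)$ for a compact subgroup $\Delta^H\subset H(B_0)$, and $[\Delta^H,\Delta^H]^\sim$ topologically generates an open subgroup of $\tilde H(B_0)$.
\end{thm}

The isogeny $\varphi$ is injective on points. Its lift to the universal coverings induces a proper homomorphism $j\colon\tilde H(B_0)\to\bar G(L')$, which sends lifted commutators of $\Delta^H$ to the corresponding commutators in $\bar\Delta$. We call a triple $(B_0,H,\varphi)$ a \textbf{model} of $\Delta$ if the image of $\Delta$ lies in $\varphi(H(B_0))$ and $j^{-1}(\bar\Delta)$ is open. Pink's triple is a model.

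\begin{thm}\label{thm:criterion}
The group $\Delta$ is open at some level, provided that
\begin{enumerate}
\item[(a)] $\Delta$ has a model with $B^{p^m}\subset B_0$ for some $m$,
\item[(b)] the image of $\Delta$ in $\bar G^\ab(L')$ is large, and
\item[(c)] for all $n$ and all homomorphisms $\chi\colon G_n\to\GG_a^s$ over $L_n$, the group $\chi(\Delta)$ is parametrized.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $L$ by $L'$ only shifts the levels, and we use (c) only for large $n$. So we assume $L'=L$. Put $\Lambda=j^{-1}(\bar\Delta)$. Let $P\supset G$ be the stabilizer of the flag of iterated invariants of the unipotent radical of $G$. Let $U_1\supset\dots\supset U_l=1$ be the standard filtration of the unipotent radical of $P$. Then $P/U_1$ acts linearly on each $U_i/U_{i+1}$, and $\pr_1|_G$ factors through $\bar G$. The map $\bar G\to P/U_1$ has unipotent kernel, so it is injective on geometric points.

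\medskip
\emph{Step 1: $\Delta$ contains a large subgroup of a maximal torus.}
Choose a maximal torus $T_H\subset H$, and let $\bar T\subset\bar G$ be the maximal torus corresponding to $\varphi(T_H)$. By (a) and \S\ref{ss:large}, $j(\Lambda)$ contains a large subgroup of $\bar T\cap\bar G^{\rm der}$.

The group $H(B_0)/\kappa\tilde H(B_0)$ has finite exponent, and $\Lambda$ has finite index in the compact group $\kappa^{-1}(\Delta^H)$. So there is $N\ge1$ with $\gamma^N\in j(\Lambda)Z(L)$ for all $\gamma\in\bar\Delta$, where $Z$ is the maximal central torus of $\bar G$. By (b), $\bar\Delta\cap Z(L)$ has large image under the isogeny $Z\to\bar G^\ab$. Applying an isogeny in the opposite direction, we see that it is large in $Z(L)$. Thus $\bar\Delta\cap\bar T(L)$ is large.

Let $T^1\subset P/U_1$ be the image of $\bar T$. We lift it successively to tori $T^i\subset P/U_i$ such that $\pr_i(\Delta)\cap T^i(L)$ is large. The preimage of $T^i$ in $P/U_{i+1}$ has the form $T^i\ltimes(V^0\oplus V')$, where $T^i$ acts trivially on $V^0$ and without zero weight on $V'$. All its $p$-th powers lie in $T^i\ltimes V'$. So $\Delta^*=\pr_{i+1}(\Delta)\cap(T^i\ltimes V')(L)$ has large image in $T^i(L)$.

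Choose $\gamma\in\Delta^*$ such that $z=1-\gamma$ is invertible and topologically nilpotent on $V'(L)$. Then $V'(L)$ is a locally compact, hence finite-dimensional, vector space over $\FF_p(\!(z)\!)$. Therefore $z\Xi$ is open in the compact submodule $\Xi=\Delta^*\cap V'(L)$. For $x\in\Delta^*$ near $1$ we get $[x,\gamma]=zu=[u,\gamma]$ with $u\in\Xi$, so that $u^{-1}x$ commutes with $\gamma$. The centralizer $T^{i+1}$ of $\gamma$ in $T^i\ltimes V'$ is a conjugate of $T^i$, and we have shown that $\Delta^*\cap T^{i+1}(L)$ is large.

In the end we obtain a torus $T=T^l$ and a subgroup $S=O^{p^m}\subset\Delta$, with $O\subset T(L)$ compact and open and $m$ large. As $S$ is dense in $T$, the torus $T$ lies in $G$. It maps onto $\bar T$, so it is maximal.

\medskip
For a finite set $I\subset\Delta$, let $\Delta_I$ be the abstract group generated by the $\gamma S\gamma^{-1}$ with $\gamma\in I$.

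\emph{Step 2: there is a finite set $I_0\ni1$ such that $\Delta_I$ is parametrized for all $I\supset I_0$.}
By (a), $B_0$ is a finite $L_n$-algebra for large $n$. Let $\tilde{\mathcal H}=\Res_{B_0/L_n}\tilde H$, and let $T^\flat$ be the maximal torus of $\Res_{B_0/L_n}T_H$. The image of $S$ in $T_H(B_0)$ is large. So for large $n$ it contains a neighbourhood of $1$ in $T^\flat(L_n)$. For $\gamma,y\in\Delta^H$ consider
\begin{equation}\label{eq:comm}
T^\flat\to\tilde{\mathcal H},\qquad x\mapsto\gamma\,[x,y]^\sim\,\gamma^{-1}.
\end{equation}
Let $\mathfrak l\subset\Lie\tilde{\mathcal H}$ be the span of the images of their differentials at $1$. We claim that $\mathfrak l=\Lie\tilde{\mathcal H}$.

Extend scalars to $L_n^\sep$. Since $\Lambda$ is Zariski dense in $\tilde{\mathcal H}$, we may then let $\gamma$ and $y$ range over the images of all points of $\tilde{\mathcal H}$ without enlarging $\mathfrak l$. Consider a factor field $B_1$ of $B_0\otimes_{L_n}L_n^\sep$, and a root $\beta$ of $H_{B_1}$ with root group $u_\beta$ and root vector $X_\beta$. As $H$ is adjoint, $T^\flat$ has a cocharacter $\mu$ with $\langle\beta,\mu\rangle=1$. From $[\mu(s),u_\beta(b)]^\sim=u_\beta((s-1)b)$ we get $B_1X_\beta\subset\mathfrak l$. Modulo root spaces, $\Ad(u_{-\beta}(1))(bX_\beta)$ equals $\pm b\,d\beta^\vee(1)$. The elements $d\beta^\vee(1)$ span the Lie algebra of the maximal torus of the simply connected group $\tilde H_{B_1}$. The claim follows.

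So a product of finitely many maps \eqref{eq:comm} is smooth at the origin. Let $I_0$ consist of $1$ and of lifts to $\Delta$ of the elements $\gamma$ and $\gamma y$ that occur. For $I\supset I_0$, the group $\Lambda_I=j^{-1}(\bar\Delta_I)$ is then open. Since $j(\Lambda_I)$ contains the commutators of $\bar\Delta_I$, we have
\[ \bar\Delta_I=j(\Lambda_I)\cdot\prod_{\gamma\in I}\bar\gamma\bar S\bar\gamma^{-1}. \]
This set is parametrized, because $j$ comes from a morphism over $L_n$. Now apply Proposition \ref{prop:gen}.

\medskip
\emph{Step 3: for some large $n$ there is a normal subgroup $N\subset G_n$ with unipotent quotient such that $\Delta\cap N(L_n)$ is open in $N(L_n)$.}
Let $T_n$ be the maximal torus of $\cR_nT$. It is the closure at level $n$ of $S^{p^{n'}}$ for every $n'\ge n$, and it is a maximal torus of $G_n$. Let $\mathfrak g'\subset\mathfrak{gl}_r(L)$ be the sum of the non-zero weight spaces of $T$. Choose $e$ such that $\beta(T(L^\sep)^{p^m})\supset(L^{\sep\times})^{p^e}$ for all weights $\beta$ of $\mathfrak g'$.

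For $n\ge e$, \emph{every $S$-stable $L_n$-subspace of $\mathfrak g'$ is an $L_e$-subspace}. Indeed, after extension to $L_n^\sep$ it is stable under $T(L^\sep)^{p^m}$, by density. So it is the sum of its weight spaces for $T_n$, and each of them is stable under $(L^\sep)^{p^e}$.

For $I\supset I_0$, let $D_{I,n}$ be the closure of $\Delta_I$ at level $n$. It is connected, since the closure of $S$ is. By Step 2, $\mathfrak d_I=\mathfrak g'\cap\Lie D_{I,n}$ is independent of $n$ for large $n$. It is an $L_e$-subspace of $\mathfrak g'$, and $e$ does not depend on $I$. So we can fix $I$ with $\mathfrak d_I$ maximal. Fix also a large $n$ such that $\Delta_I$ is open at level $n$.

Let $\gamma\in\Delta$. For large $n'\ge n$, put $D=D_{I,n'}$ and $D'=D_{I\cup\{\gamma\},n'}$. By maximality, their Lie algebras have the same non-zero weight spaces for $T_{n'}$. Counting dimensions, $D\cdot Z_{D'}(T_{n'})$ is dense in $D'$. Hence $D$ contains all $D'$-conjugates of $T_{n'}$, that is, all maximal tori of $D'$. In particular it contains $\gamma T_{n'}\gamma^{-1}$. So $\gamma S^{p^{n'}}\gamma^{-1}\subset D_{I,n}(L_n)$, and $\gamma T_n\gamma^{-1}\subset D_{I,n}$.

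The group $N$ generated by all $\gamma T_n\gamma^{-1}$ is normal in $G_n$ and contained in $D_{I,n}$. So $\Delta\cap N(L_n)$ is open in $N(L_n)$. As $N$ contains a maximal torus and $\pi_0(G_n)$ is a $p$-group, $G_n/N$ is unipotent.

\medskip
\emph{Step 4: the unipotent case.}
Condition (c) passes to the image of $\Delta$ in a quotient of any $G_n$. By Step 3 and Lemma \ref{lem:ext}, it remains to show the following: if $G$ is unipotent, not necessarily connected, then (c) implies that $\Delta$ is parametrized.

Put $\Delta^{(1)}=\Delta$, and let $\Delta^{(i+1)}$ be generated by all $[x,y]$ and $y^p$ with $x\in\Delta$, $y\in\Delta^{(i)}$. We use induction on the least $c$ with $\Delta^{(c+1)}=1$, over all local fields at once. A smooth commutative affine group killed by $p$ embeds into a vector group \cite[Lemma B.1.10]{CGP}. Together with (c), this settles $c\le1$.

For $c>1$, let $Y$ and $Z$ be the Zariski closures of $\Delta^{(c-1)}$ and $\Delta^{(c)}$. The group $Z$ is central and killed by $p$. So $[x,y]$ and $y^p$ define morphisms $G/Z\times Y/Z\to Z$. By induction the image of $\Delta$ in $G/Z$ is parametrized. Hence the values of these morphisms for $x\in\Delta$ and $y\in\Delta\cap Y(L)$ form a parametrized set. By Lemma \ref{lem:additive} they generate a parametrized group $\Xi$, and $\Delta^{(c)}\subset\Xi\subset\Delta\cap Z(L)$.

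Let $\Xi$ be open at level $n$, with closure $N$, which is central in $G_n$. The image of $\Delta$ in $G_n/N$ is parametrized by induction. Lemma \ref{lem:ext} completes the proof.
\end{proof}

\section{The motivic Galois group}\label{sec:motivic}

Now let $L=F_\pp$ and fix $\bar F\subset\bar L$. Let $\Delta\supset\Delta^\geo$ be the images of the Galois group and of the geometric Galois group. Then $G=\Gamma_{E,\pp}$ and $G_n=\Gamma_{E_{[n]},\pp}$.

\subsection{Commutative quotients}
Let $K_\pp=K\otimes_FL$ be the product of the completions of $K$ above $\pp$. Let $\iota$ range over the $\Fq$-embeddings $K\to\bar F$ with $\theta\mapsto t$, extended $L$-linearly to $K_\pp$. The following computation follows the local symbols of Rosenlicht and Serre \cite{Ser}.

\begin{prop}\label{prop:cft}
\begin{enumerate}
\item To each character $\chi$ of $G_{\bar L}$ one can attach integers $n_\iota(\chi)$ with the following property. For any characters $\chi_1,\dots,\chi_s$, the map $x\mapsto(\prod_\iota\iota(x)^{n_\iota(\chi_i)})_i$ sends some compact open subgroup of $K_\pp^\times$ onto a subgroup of finite index in $(\chi_1,\dots,\chi_s)(\Delta^\geo)$.
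\item For every homomorphism $\chi\colon G\to\GG_a^s$, the group $\chi(\Delta)$ is parametrized.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be $\GG_m^s$ or $\GG_a^s$, written multiplicatively, and let $\chi\colon G\to Q$ be defined over a finite extension $L''$ of $L$. The underlying modules over $K\otimes_{\Fq}F$ give a second fibre functor on $\langle M\rangle$. Comparing it with the Tate module yields a $G$-torsor $\mathcal P$ over $K\otimes_{\Fq}L$. It comes with an isomorphism $\mathcal P\cong\tau^*\mathcal P$ outside $t=\theta$, and $\Psi$ is a point of it. Push $\mathcal P$ out along $\chi$. In case (1), let $n_\iota(\chi_i)$ be the order at the point $\iota$ of the resulting isomorphism of line bundles.

Trivialize the $Q$-torsor, generically in case (1) and over all of $K\otimes L''$ in case (2). We obtain a rational function $\Phi$ with values in $Q$, and $\psi\in Q(K^\sep\hot L'')$, such that
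\[ \tau(\psi)=\Phi\,\psi,\qquad\gamma(\psi)=\psi\,\chi(\varrho_{E,\pp}(\gamma)). \]
Let $\mathcal X$ be the smooth projective curve of $K$. The closed points of $\mathcal X\times_{\Fq}\bar L$ are the constant points $\mathcal X(\bar\FF_q)$ and the embeddings $K\to\bar L$. Up to constant points, in case (1) the divisor of the $i$-th component of $\Phi$ is $\sum n_\iota(\chi_i)[\iota]+\tau^*V_i-V_i$, where $V_i$ is supported on non-constant points. In case (2), the only non-constant poles of $\Phi$ are among the $\iota$.

For almost all $v$, the expansions of $\Phi^{\pm1}$ in a uniformizer of $L''$ have $v$-integral coefficients. Solving $\tau(\psi)=\Phi\psi$ recursively shows the same for $\psi^{\pm1}$. Since $\mathrm{Frob}_v$ and $\tau^{\deg v}$ agree modulo $v$, we get $\chi(\gamma_v)=\prod_{y\mid v}\Phi(y)$, where $y$ runs over the constant points above $v$.

Let $\mathcal S$ be a finite set of places containing the exceptions, the ramified places, those above $\pp$, and those below the constant points where $\Phi$ is not a regular map to $Q$. Let $x\in K^\times$ be sufficiently close to $1$ at all places of $\mathcal S$. In case (1), Weil reciprocity and the identity $x(\tau^*V_i)=x(V_i)$ give
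\[ \prod_{v\notin\mathcal S}\chi(\gamma_v)^{v(x)}=\Phi(\dv x)=\Bigl(\prod_\iota\iota(x)^{n_\iota(\chi_i)}\Bigr)_i=:\eta(x). \]
In case (2), the residue theorem gives
\[ \sum_{v\notin\mathcal S}v(x)\chi(\gamma_v)=-\sum_\iota\operatorname{res}_\iota\Bigl(\Phi\frac{dx}x\Bigr)=\sum_{\iota,i}c_{\iota,i}\,\iota\Bigl(\partial_y^{(i)}\Bigl(\frac1x\frac{dx}{dy}\Bigr)\Bigr)=:\eta(x). \]
Here $y$ is a separating element of $K$, the sum is finite, and the $c_{\iota,i}\in\bar L^s$ do not depend on $x$.

In both cases $\eta$ extends continuously to $K_\pp^\times$. By Artin reciprocity and weak approximation, the idele class character of $\chi\circ\varrho_{E,\pp}$ equals $x\mapsto\eta(x_\pp)^{-1}$ on an open subgroup of $\prod_v\cO_v^\times$. Such a subgroup has finite index image in the idele classes of degree zero. So $\eta(O)$ has finite index in $\chi(\Delta^\geo)$ for some compact open $O\subset K_\pp^\times$. This proves (1).

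In case (2), the operators $\partial_y^{(i)}$ that occur are $L_n$-linear for large $n$. So $\eta$ is a morphism over $L_n$ on the unit group of the finite $L_n$-algebra $K_\pp$, and $\eta(O)$ is parametrized. Finally, $\chi(\Delta)/\chi(\Delta^\geo)$ is procyclic and killed by $p$, hence finite.
\end{proof}

The assertions of Theorems \ref{thm:open} and \ref{thm:density} are unaffected by finite extensions of $K$. In proving them we therefore assume:
\begin{itemize}
\item $G$ is connected for one prime, hence for all;
\item if $E$ is mixed, its filtration is defined over $K$;
\item the $t$-torsion of $E$ is $K$-rational, and no good place lies over $(t)$.
\end{itemize}
By the last condition the eigenvalues of $\gamma_v$ are $1$-units above $(t)$. So they generate a torsion-free group.

Let $G'$ be the identity component of the closure of $\Delta^\geo$. Put $\Delta'=\Delta^\geo\cap G'(L)$, and let $G_n'$ be its closure at level $n$. The group $\Delta/\Delta'$ has an open procyclic subgroup, and a suitable $p$-power of any matrix is semisimple. So $(G_n/G_n')^\circ$ is a torus. In particular, $G'$ contains the unipotent radical and the derived group of $G$. Comparing ranks gives
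\begin{equation}\label{eq:dim}
\dim G_n'=\dim G_n-\dim G/G'.
\end{equation}

\begin{prop}\label{prop:torus}
The group $\Delta'$ satisfies condition (b), and $\dim G/G'$ is independent of $\pp$. If $E$ is uniformizable or mixed, then $G'=G$.
\end{prop}

\begin{proof}
Let $K^{p^e}$ be the maximal separable extension of $\Fq(\theta)\cong F$ in $K$, and put $\mathbb T=\Res_{K^{p^e}/F}\GG_m$. The $\iota$ form a basis of its characters, and $x\mapsto x^{p^e}$ identifies $K_\pp^\times$ with $\mathbb T(L)$. Let $\eta_0\colon\mathbb T\to\bar G^\ab$ be the homomorphism dual to $\chi\mapsto\sum n_\iota(\chi)\iota$. By Proposition \ref{prop:cft}, it maps an open subgroup of $\mathbb T(L)$ onto the $p^e$-th powers of a finite index subgroup of the image of $\Delta'$. Hence $\eta_0$ is defined over $L'$ and has image $(\bar G')^\ab$. This gives (b).

It also shows that the characters of $G/G'$ are exactly those with all $n_\iota(\chi)=0$. An isomorphism between the fibre functors at two primes identifies the torsors $\mathcal P$, hence the integers $n_\iota$. So $\dim G/G'$ is independent of $\pp$.

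Let $E$ be uniformizable, and take $\Psi\in\GL_r(\CI\langle t\rangle)$. The decomposition group at the corresponding infinite place acts continuously on $\CI$. For its elements, $\Psi^{-1}\gamma(\Psi)$ is a $\tau$-invariant matrix over $\CI\langle t\rangle$, so it lies in $\GL_r(A)$. The image of the decomposition group is thus compact and countable, hence finite. Its image in $\Gal(\bar\FF_q/\Fq)$ is open, so $\Delta^\geo$ has finite index in $\Delta$.

Let $E$ be mixed, and let $\chi$ be a character of $G/G'$. Passing to a power, we may assume that $\chi$ is trivial on $\Delta^\geo$. Then all $\chi(\gamma_v)$ are positive powers of one element $c$. They are monomials in the eigenvalues of $\gamma_v$. By (F1) for varying $v$, the element $c\in\bar F$ is a unit at all finite places. By (F2) it has the same absolute value at all infinite places. By the product formula it is a root of unity. So $\chi$ has finite order, and $G'=G$.
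\end{proof}

\subsection{Simple quotients}
By the \textbf{root values} of $g\in G(\bar L)$ in a simple factor of $\bar G^{\rm ad}_{\bar L}$, we mean the values of the roots of this factor at the semisimple part of the image of $g$. Their elementary symmetric functions are regular functions of $g$. An automorphism of $\bar L$ is called \emph{continuous} if it preserves the valuation ring. An automorphism of $\bar F$, or a continuous automorphism of $\bar L$, is \textbf{exotic} if its restriction to $F$ is not of the form $x\mapsto x^{p^b}$ with $b\in\ZZ$. In the continuous case one may replace $F$ by $L$ in this condition.

\begin{lem}\label{lem:exotic}
Suppose that Pink's triple for $\Delta$ violates condition (a). Then there are an exotic continuous automorphism $\alpha$ of $\bar L$, simple factors $\cG_1,\cG_2$, possibly equal, and an integer $a_0$, with the following property. For $\gamma\in\Delta$, each root value of $\gamma$ in $\cG_1$ equals $\alpha(c)^{p^a}$ for a root value $c$ of $\gamma$ in $\cG_2$ and some $|a|\le a_0$.
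\end{lem}

\begin{proof}
The simple factors correspond to the $L'$-algebra homomorphisms $B\to\bar L$. As $B/B_0$ is not radicial, there are such a homomorphism $\sigma_1$ and a ring homomorphism $\sigma\ne\sigma_1$ from $B$ to $\bar L$ which agree on $B_0$. By uniqueness of extensions of valuations, $\sigma=\alpha\sigma_2$ with $\sigma_2$ linear over $L'$ and $\alpha$ a continuous automorphism of $\bar L$.

The images of $\gamma$ in $\sigma_1^*\cG$ and $\sigma^*\cG$ come from the same point of $\sigma_1^*H$ under two fixed isogenies. These isogenies match roots up to powers of $p$, which gives the stated relation.

Suppose that $\alpha$ is $x\mapsto x^{p^b}$ on $L$. Changing $\sigma_2$, we may assume this on all of $\bar L$. If $\sigma_2=\sigma_1$, then $\alpha$ fixes the infinite field $\sigma_1(B_0)$, so $b=0$ and $\sigma=\sigma_1$, a contradiction. If $\sigma_2\ne\sigma_1$, the relation confines $\Delta$ to a proper closed subset of $\cG_1\times\cG_2$, contradicting Zariski density.
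\end{proof}

For an automorphism $\alpha$ of $\bar F$, let $\Sigma(\alpha)$ be the set of primes $\qq$ for which there is a valuation $w$ of $\bar F$ such that both $w$ and $w\circ\alpha$ lie above $\qq$. It depends only on $\alpha|_F$.

\begin{lem}\label{lem:sparse}
If $\alpha$ is exotic, $\Sigma(\alpha)$ contains $O(q^{d/2}/d)$ primes of degree $d$.
\end{lem}

\begin{proof}
Let $\qq\in\Sigma(\alpha)$ have degree $d$, and restrict $w$ to the global field $F\cdot\alpha(F)$. Modulo $w$, the identity and $\alpha$ give two embeddings of $A/\qq$. So $\alpha(x)\equiv x^{p^i}$ for all $x\in A$ and some $i\in\ZZ$ with $p^{|i|}\le q^{d/2}$. On $\Fq$ this is an equality. Since $\alpha$ is exotic, it follows that $\alpha(t)\ne t^{p^i}$.

Thus $w$ is a zero of the non-zero function $\alpha(t)-t^{p^i}$, or of $\alpha(t)^{p^{-i}}-t$ if $i<0$. This function has degree $O(p^{|i|})$, and $w$ has degree at least $d$. Summing over $i$ gives the bound.
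\end{proof}

Call a good place $v$ \emph{generic} if $\gamma_v$ has the largest possible number $\nu$ of distinct eigenvalues; this is a simple form of Serre's method of Frobenius tori. By Chebotarev's theorem there are infinitely many generic places, and no element of $G(\bar L)$ has more than $\nu$ eigenvalues. So for generic $v\nmid\pp$, distinct weights of a maximal torus take distinct values at the semisimple part of $\gamma_v$. Each root is a quotient of two distinct weights. Hence the root values of $\gamma_v$ are quotients of distinct eigenvalues. Such quotients are not roots of unity, so they are transcendental over $\FF_p$.

Fix a generic place $v_0$, and let $\cF\subset\bar F$ be the finite set of quotients of distinct eigenvalues of $\gamma_{v_0}$. Put
\[ \Sigma_0=\{\qq_{v_0}\}\cup\bigcup_\alpha\Sigma(\alpha), \]
where $\alpha$ runs over the exotic automorphisms of $\bar F$ with $\alpha(\cF)\cap\cF\ne\emptyset$. For $c\in\cF$ the extension $F(c)/\FF_p(c)$ is finite, so only finitely many restrictions $\alpha|_F$ occur. Thus $\Sigma_0$ contains $O(q^{d/2}/d)$ primes of degree $d$. Moreover:
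\begin{enumerate}
\item[$(*)$] If $\pp\notin\Sigma_0$, a continuous automorphism of $\bar L$ which maps some element of $\cF^{p^\ZZ}$ into $\cF^{p^\ZZ}$ is not exotic.
\end{enumerate}
Indeed, after composing with a power of Frobenius, it maps some $c\in\cF$ into $\cF$. It then preserves $\bar F$, the algebraic closure of $\FF_p(c)$, and its restriction $\alpha$ satisfies $\pp\in\Sigma(\alpha)$.

\begin{prop}\label{prop:a}
Pink's triple for $\Delta$ is a model of $\Delta'$. It satisfies condition (a) in each of the following cases:
\begin{enumerate}
\item $\pp\notin\Sigma_0$;
\item $E$ is mixed;
\item $\delta(\varrho_{E,\pp})=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim holds because $\Delta^\geo$ contains the commutators of $\Delta$ and $\Delta'$ is open in $\Delta^\geo$. Suppose that (a) fails, and take $\alpha,\cG_1,\cG_2,a_0$ from Lemma \ref{lem:exotic}.

(1) The relation for $\gamma_{v_0}$ contradicts $(*)$.

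(2) The relation for a generic $v\nmid\pp$ shows $\alpha(\bar F)=\bar F$. The reflection $s_\beta$ in a root $\beta$ permutes the weights of each graded piece of the Tate module, and it moves some weight $\mu$. Then $\mu-s_\beta\mu$ is a non-zero multiple of $\beta$. By (F1) and (F2), the root values of $\gamma_v$ are therefore units at all places not above $\qq_v$, including the infinite ones.

If $\qq_v\notin\Sigma(\alpha)$, the relation now shows that the root values of $\gamma_v$ in $\cG_1$ are units everywhere. So they are roots of unity, and hence equal to $1$. By Lemma \ref{lem:sparse}, these $v$ have Dirichlet density one. By Chebotarev's theorem, all elements of $\Delta$ are unipotent in $\cG_1$. This contradicts Zariski density.

(3) Let $G(N)$ be the $N$-th congruence subgroup of $G(0)=G(L)\cap\GL_r(\cO)$. We show that $[G(0):\Delta G(N)]$ grows at least exponentially in $N$, which gives $\delta<1$. Let $T\subset G$ be a maximal torus and $O=T(L)\cap G(0)$. The index is at least $[O:O\cap\Delta G(N)]$.

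Consider the function $\prod(c_1-\alpha(c_2)^{p^a})$ on $G(0)$, where $c_i$ runs over the root values in $\cG_i$ and $|a|\le a_0$. It vanishes on $\Delta$. It is H\"older continuous, because it is a polynomial in regular functions and their images under continuous automorphisms. So there is $\epsilon>0$ such that, for large $N$, the set $O\cap\Delta G(N)$ is covered by the subgroups
\[ \{x\in O:\val(\xi(x)-1)\ge\epsilon N\},\qquad \xi(x)=\beta_1(x)\,\alpha(\beta_2(x))^{-p^a}. \]
Here $\beta_i$ runs over the roots of $\cG_i$, so there are finitely many $\xi$. It suffices to show that each of these subgroups has exponentially large index. This follows if the set of values $\val(\xi(x)-1)$ meets every sufficiently remote interval of some fixed length.

Let $L''/L$ be a Galois splitting field of $T$, with uniformizer $\varpi$. Let $\mu$ be a cocharacter with $\langle\beta_1,\mu\rangle\ne0$. For small $y\in L''$, the element $x=\mathrm N_{L''/L}\,\mu(1+y)$ lies in $O$. Its value $\xi(x)$ is a product of powers of the $g(1+y)$ and the $\alpha g(1+y)$, with $g\in\Gal(L''/L)$. Absorbing the $p$-parts of the exponents into the embeddings, we get a non-empty product
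\[ \xi(x)=\prod_{i=1}^s(1+\sigma_i(y))^{n_i},\qquad p\nmid n_i. \]
The embeddings $\sigma_i\colon L''\to\bar L$ are pairwise distinct, because $\alpha$ is exotic. Choose integral $y_1,\dots,y_s\in L''$ with $\det(\sigma_i(y_j))\ne0$, and put $b=\min_i\val\sigma_i(\varpi)>0$. There is a constant $c$ such that for each $N$, one of the sums $\sum_in_i\sigma_i(\varpi^Ny_j)$ has valuation in $[bN,bN+c]$. For $y=\varpi^Ny_j$, the remaining terms of $\xi(x)-1$ have valuation at least $2bN$. This proves the claim.
\end{proof}

\section{The Galois representation}\label{sec:galois}

\begin{prop}\label{prop:c}
If $G'=G$ or $\pp\notin\Sigma_0$, then $\Delta'$ satisfies condition (c).
\end{prop}

\begin{proof}
Let $\chi\colon G_n'\to\GG_a^s$ be given. Take a good place $v\nmid\pp$, with $v=v_0$ if $\pp\notin\Sigma_0$. Let $\gamma$ be a $p$-power of $\gamma_v$ which is semisimple in $G_n$. Its eigenvalues generate a torsion-free group, so it generates a dense subgroup of a torus $D\subset G_n$.

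The components of $\chi$ lie in a finite-dimensional $D$-stable space $W^*$ of additive characters of $G_n'$. We may replace $\chi$ by the equivariant map $G_n'\to W$ to its dual. Write $W=W^0\oplus W'$, with $W^0$ the fixed part and $W'$ the stable complement. Let $\Xi^0$ and $\Xi'$ be the projections of $\Xi=\chi(\Delta')$.

The $W^0$-component of $\chi$ is $D$-invariant, and it kills $G_n'\cap D$, which is of multiplicative type. So it extends to $G_n'D$, trivially on $D$. This group is the closure of the open subgroup $\Delta'\overline{\langle\gamma\rangle}$ of $\Delta$. Proposition \ref{prop:cft}(2), applied to $E_{[n]}$ over a finite extension of $K$, shows that $\Xi^0$ is parametrized. If $G'=G$, then $D\subset G_n'$ by \eqref{eq:dim}, so $W'=0$ and we are done.

Now let $\pp\notin\Sigma_0$. The eigenvalues $c_i$ of $\gamma$ on $W'$ lie in $\cF^{p^\ZZ}$. To see this, take an additive character of $G'_n$ over $\bar L$ of non-zero weight for $D$. It is non-zero on the identity component, since $D$ acts trivially on $\pi_0(G'_n)$. There it is a $p^b$-th power of a character with non-zero differential. So its eigenvalue is the $p^b$-th power of an eigenvalue $\ne1$ of $\Ad\gamma^{\pm1}$.

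The $c_i$ are units and are transcendental over $\FF_p$. So the closure of $\FF_p[\gamma]$ in $\End(W')$ is a finite product of completions $R$ of $\FF_p[z]$ at maximal ideals. The corresponding summands of $W'$ are locally compact, hence finite-dimensional, vector spaces over the fraction fields $\mathcal K$ of these rings. Therefore $\Xi'$ is a finitely generated module, and $(\gamma-1)\Xi'$ has finite index in it.

We claim that each factor $R\subset\End(W')$ is parametrized. Over a finite extension of $L$ it acts diagonally, through continuous embeddings $\sigma_i\colon\mathcal K\to\bar L$ with $z\mapsto c_i$. The field $\bar L$ is an algebraic closure of each $\sigma_i(\mathcal K)$. An automorphism of $\bar L$ over $\sigma_1(\mathcal K)$ is an isometry, and by $(*)$ it is a power of Frobenius on $L$. So it fixes $L$. Hence $L_m\subset\sigma_1(\mathcal K)$ for large $m$.

Again by $(*)$, $\sigma_i\sigma_1^{-1}$ is $x\mapsto x^{p^{b_i}}$ on $L_m$, and we may assume $m+b_i\ge0$. If $(r_j)$ is a basis of $R$ over $\sigma_1^{-1}(\cO^{p^m})$, then $R$ is the set of matrices
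\[ \operatorname{diag}_i\Bigl(\sum_jx_j^{p^{m+b_i}}\sigma_i(r_j)\Bigr),\qquad x_j\in\cO. \]
This proves the claim, and so $\Xi'$ is parametrized.

Finally, $\Xi$ contains $(\gamma-1)\Xi=(\gamma-1)\Xi'$. So it is a closed subgroup of finite index in $\Xi^0\times\Xi'$, and hence parametrized.
\end{proof}

\begin{thm}\label{thm:open}
Let $E$ be an abelian $t$-module over $K$. There are an integer $n\ge0$ and a set $\Sigma$ of primes, containing $O(q^{d/2}/d)$ primes of degree $d$, with the following properties.
\begin{enumerate}
\item For $\pp\notin\Sigma$, the $\pp$-adic image of the geometric Galois group is open at level $n$.
\item If $E$ is uniformizable or mixed, then for $\pp\notin\Sigma$ the image of $\varrho_{E,\pp}$ is open in $\Gamma_{E_{[n]},\pp}(F_\pp^{p^n})$.
\item If $E$ is mixed, one can take $\Sigma=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Sigma=\emptyset$ if $E$ is mixed, and $\Sigma=\Sigma_0$ otherwise. For $\pp\notin\Sigma$, Propositions \ref{prop:torus}, \ref{prop:a} and \ref{prop:c} show that Theorem \ref{thm:criterion} applies to $\Delta'$. So $\Delta'$ is open at some level, which may so far depend on $\pp$.

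Let $n$ be such a level for one prime. At that prime, $\dim G_m'=p^{m-n}\dim G_n'$ for all $m\ge n$. By \eqref{eq:dim} and Proposition \ref{prop:torus}, these dimensions are independent of the prime. So at every prime, $G_m'(L_m)$ is open in $G_n'(L_n)$. Hence level $n$ works for all $\pp\notin\Sigma$.

If $E$ is uniformizable or mixed, then $G'=G$. By \eqref{eq:dim}, $G_n'$ is an open subgroup of $G_n$, and (2) follows.
\end{proof}

\begin{thm}\label{thm:density}
For $\pp\notin\Sigma$, the density $\delta(\varrho_{E,\pp})$ is a limit, is rational, and does not depend on $\pp$. For every prime $\pp$, the image of $\varrho_{E,\pp}$ is either open in $\Gamma_{E,\pp}(F_\pp)$ or thin.
\end{thm}

\begin{proof}
For $\pp\notin\Sigma$, Section \ref{sec:density} shows that the limit exists and that
\[ \delta(\varrho_{E,\pp})=\frac{\dim\Gamma_{E_{[n]},\pp}-\dim G/G'}{p^n\dim\Gamma_{E,\pp}}. \]
All terms are independent of $\pp$.

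Now let $\pp$ be any prime with $\delta=1$. Then $\dim G=h(\Delta')\le\dim G'$, so $G'=G$. By Propositions \ref{prop:torus}, \ref{prop:a}(3) and \ref{prop:c}, Theorem \ref{thm:criterion} applies, and $\Delta'$ is open at some level $m$. Lemma \ref{lem:count} gives $\dim G_m'=p^m\dim G$. So $G_m'=\cR_mG$, and $\Delta$ is open in $G(L)$.
\end{proof}

The next example shows that the exceptional set can be as large as Theorem \ref{thm:open} allows.

\begin{thm}\label{thm:example}
For odd $q$ there is a uniformizable abelian $t$-module over $\Fq(\theta)$ whose image is open for all $\pp\notin\Sigma$, but has density at most $5/8$ at every prime of the form $(f(t^2))$. These primes lie in $\Sigma$, and there are $(1+o(1))\,q^{d/2}/d$ of them of even degree $d$.
\end{thm}

\begin{proof}
Put
\[ \Theta_1=\begin{pmatrix}1&t^2/\theta\\ 1/\theta&1+t^2/\theta^2\end{pmatrix}\in\SL_2(\Fq(\theta)[t^2]). \]
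The relation $(t-\theta)^3\mathbf m=\Theta_1^{-1}\tau\mathbf m$ expresses $t^3\mathbf m$ through $\mathbf m,t\mathbf m,t^2\mathbf m$ and their images under $\tau$. It therefore defines an abelian $t$-module $E_1$ of dimension $6$ with matrix $(t-\theta)^3\Theta_1$. Let $E=C\times E_1$.

Since $\Theta_1-1$ has Gauss norm less than $1$, the product $\Psi_1=\Theta_1^{-1}\tau(\Theta_1)^{-1}\cdots$ converges in $\SL_2(\CI\langle t^2\rangle)$, and $\tau(\Psi_1)=\Theta_1\Psi_1$. So $E$ is uniformizable. Its representation is $(a,a^3\varrho_1)$, where $a$ is the Carlitz character and $\varrho_1$ belongs to $\Psi_1$. We identify it with $(a,\varrho_1)$, with values in $\GG_m\times\SL_2$.

For $\pp\neq(t-1)$, the Frobenius at $\theta=1$ has trace $2+t^2$ under $\varrho_1$. So the connected closure of the image of $\varrho_1$ contains a non-trivial torus. As $\Theta_1$ is invertible at $t=\theta$, all its characters have $n_\iota=0$. By Proposition \ref{prop:torus} and its proof they are trivial. So this closure is $\SL_2$, and $G=\GG_m\times\SL_2$.

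The field $F$ is finite and separable over $\FF_p((2+t^2)^2)$. So for a set of primes of Dirichlet density one, $F_\pp$ is topologically generated by the adjoint trace $(2+t^2)^2-1$. Choose such a prime outside $\Sigma\cup\{(t-1)\}$. In Theorem \ref{thm:pink}, $\varphi$ is an isomorphism in type $A_1$. So $B_0$ contains the adjoint traces, and $B_0=F_\pp$. Hence the closed commutator subgroup of $\Delta$ is open in $\SL_2(F_\pp)$. As $a$ maps onto $A_\pp^\times$, the image is open. By Theorem \ref{thm:density} it is open for all $\pp\notin\Sigma$.

If $\pp=(f(t^2))$ has degree $d$, then $\varrho_1$ takes values in $\SL_2$ of the $f$-adic completion of $\Fq[t^2]$. So $D(N)\le q^{Nd}q^{3Nd/2}$, and $\delta\le5/8$. These primes correspond to the monic irreducible $f$ of degree $d/2$ whose roots are non-squares in $\FF_{q^{d/2}}$. This gives their number.
\end{proof}

\begin{rem}\label{rem:const}
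Replace $\Theta_1$ by its value at $\theta=1$. Then $\varrho_1$ has infinite image but is trivial on the geometric Galois group, so $\dim G'<\dim G$. By \eqref{eq:dim} and Lemma \ref{lem:count}, the full Galois image is open at no level.
\end{rem}

\section{Prolongations}\label{sec:prol}

\begin{lem}\label{lem:jets}
Let $L=F_\pp$, let $k<p^n$, and let $V\subset L^m$ be an $L_n$-subspace. The $L$-span of the vectors $(x,\partial_t^{(1)}x,\dots,\partial_t^{(k)}x)$, $x\in V$, has dimension at least $(k+1)p^{-n}\dim_{L_n}V$.
\end{lem}

\begin{proof}
Call this dimension $e(V)$. If $V'$ and $V''$ are the kernel and the image of a coordinate projection on $V$, then $e(V)\ge e(V')+e(V'')$. So we may assume $m=1$.

We have $\End_{L_n}(L)=\bigoplus_{i<p^n}L\,\partial_t^{(i)}$. The annihilator of $V$ is a left ideal of $L$-dimension $p^n-\dim V$. Let $I$ be the set of orders of its non-zero elements. Then
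\[ \#I=p^n-\dim V,\qquad\#(I\cap[0,k])=k+1-e(V). \]
Identify $[0,p^n)$ with $\{0,\dots,p-1\}^n$ by $p$-adic digits, with the product order. The iteration rule shows that $I$ is closed upwards; this is the $p$-adic criterion for order sequences, compare \cite{SV}. The set $[0,k]$ is closed downwards. In a product of finite chains with uniform measure, an upward closed set and a downward closed set are negatively correlated, by the Harris--FKG inequality \cite{FKG}. So $\#(I\cap[0,k])\le(k+1)p^{-n}\#I$, which is the claim.
\end{proof}

\begin{thm}\label{thm:prol}
For every abelian $t$-module $E$ over $K$, every prime $\pp$ and every $k\ge0$,
\[ \delta(\varrho_{\rho_kE,\pp})\le\frac1{k+1}. \]
Equality holds if the image of $\varrho_{E,\pp}$ is open in $\Gamma_{E_{[n]},\pp}(F_\pp^{p^n})$ for some $n$ with $p^n\mid k+1$.
\end{thm}

\begin{proof}
As in \cite{Mau19,MN}, the matrix $\rho_{[k]}(\Psi)$ shows that $\varrho_{\rho_kE,\pp}=\rho_{[k]}\circ\varrho_{E,\pp}$. The order of its image modulo $\pp^N$ lies between $D(N)$ and $D(N+k)$. So its density is $h(\Delta)/\dim J$, where $J$ is the Zariski closure of $\rho_{[k]}(\Delta)$.

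Choose $m$ with $p^m>k$. Then $\rho_{[k]}$ is a homomorphism of $L_m$-algebras. It induces a homomorphism $(G_m)_L\to J$, whose differential shows $\rho_{[k]}(\Lie G_m)\subset\Lie J$. By Lemmas \ref{lem:jets} and \ref{lem:count},
\[ \dim J\ge(k+1)p^{-m}\dim G_m\ge(k+1)h(\Delta). \]

Now let $\Delta$ be open at level $n$, let $k+1=lp^n$, and put $s=t^{p^n}$. Write $x\in\Delta$ as $\sum_{i<p^n}t^ix_i$, with matrices $x_i$ over $L_n$. On $L_n$ we have $\partial_t^{(jp^n)}=\partial_s^{(j)}$, and the other hyperderivatives vanish. So $\rho_{[k]}(x)$ is a fixed linear function of the $\partial_s^{(j)}x_i$ with $j<l$.

These form a point of the $(l-1)$-st prolongation of the smooth group $G_n$. That group is an extension of $G_n$ by $l-1$ copies of $\Lie G_n$ \cite[\S2.3]{MN}. Hence $\dim J\le l\dim G_n=(k+1)h(\Delta)$.
\end{proof}

By \cite{Pin97}, equality therefore holds for all Drinfeld modules over $K$, all $\pp$ and all $k$. We also obtain a converse to \cite[Thm.~C]{MN}.

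\begin{cor}
Let $E$ be uniformizable or mixed, and let $\pp\notin\Sigma$. The image of $\varrho_{E,\pp}$ is open in $\Gamma_{E,\pp}(F_\pp)$ if and only if $\dim\Gamma_{\rho_kE,\pp}=(k+1)\dim\Gamma_{E,\pp}$ for all $k$.
\end{cor}

\begin{proof}
If the image is open, apply Theorem \ref{thm:prol} with $n=0$. Conversely, take $n$ from Theorem \ref{thm:open} and $k=p^n-1$. Then $\dim\Gamma_{\rho_kE,\pp}=(k+1)h(\Delta)$, so $\delta(\varrho_{E,\pp})=1$. The image is open by Theorem \ref{thm:density}.
\end{proof}

\end{document}
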